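# The $v_1$-periodic homotopy exponent of $SU(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every prime $p$, the $v_1$-periodic $p$-exponent of $SU(n)$ is $n+\frac{n}{p(p-1)}+O(\log n)$. Thus the lower bound of Davis and Sun is asymptotically sharp for this exponent. For odd $p$, our upper bound is attained infinitely often. We identify the next term as a number of base-$p$ carries, up to an error that is bounded on average. For odd $p$ we also give an exact formula on a set of $n$ whose lower density is positive and at least $1-1/p-O(p^{-2})$.

## 1. Introduction

Fix a prime $p$, put $q=p-1$, and let $\nu$ be the $p$-adic valuation. For $k\in\mathbb Z$ define
$$A(k,j)=\sum_{\substack{0\le x\le j\\ p\nmid x}}(-1)^{j-x}\binom jx x^k,\qquad e(k,n)=\min_{j\ge n}\nu(A(k,j)),\qquad E(n)=\max_{k\in\mathbb Z} e(k,n).$$
Let $S(k,j)$ be the Stirling number of the second kind. For $k\ge1$ we have $A(k,j)\equiv j!S(k,j)\pmod{p^k}$ and $\nu(k!)<k$. Hence
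$$e(k,n)=\min_{j\ge n}\nu(j!S(k,j))\qquad(1\le n\le k).\tag{1}$$

For odd $p$, Davis [D1] proved that $v_1^{-1}\pi_{2k}(SU(n);p)$ is cyclic of order $p^{e(k,n)}$, and that $v_1^{-1}\pi_{2k-1}(SU(n);p)$ has the same order. For $p=2$, the group $v_1^{-1}\pi_{2k}(SU(n);2)$ is a cyclic group of order $2^{e(k,n)}$ or $2^{e(k,n)-1}$, plus at most two copies of $\mathbb Z/2$ [BD, D3]. These groups are summands of actual homotopy groups of $SU(n)$ [DM]. Following Davis, we call $E(n)$ the *$v_1$-periodic $p$-exponent* of $SU(n)$.

### Previous results

Davis and Sun [DS] proved
$$D(n):=n-1+\nu(\lfloor n/p\rfloor!)\ \le\ e(n-1,n)\ \le\ E(n).\tag{2}$$
The sharpness of (2) is discussed in [DS, D2, D3], where computations suggest that both inequalities are usually close to equalities.

The upper bounds I know of exceed $D(n)$ by a linear term. For odd $p$:

- Davis [D1, 5.8] proved $E(n)\le (n-1)(1+q^{-1}+q^{-2})$.
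- Fisher [F] found the exponent of the spectrum $\Phi SU(n)$. This gives $E(n)\le n-1+\nu((n-1)!)$, which exceeds $D(n)$ by about $n/p$.

These bounds leave the growth rate of $E(n)$ undetermined. Davis [D2] found when $e(n-1,n)=D(n)$ for $p=2,3$. In [D3] he computed $E(n)$ for $p=2$ and $n=2^K,\,2^K+1$.

### New results

Throughout, write
$$n-1=pa+b\quad(0\le b\le q),\qquad \ell=a+b,$$
so that $n-1=\ell+qa$. Put $\varepsilon=1$ if $p=2$ and $\varepsilon=0$ otherwise. Implied constants may depend on $p$ unless stated otherwise.

**Theorem 1.** *For every prime $p$ and every $n\ge p+1$,*
$$E(n)\le n+\nu(a!)+\Big\lfloor\log_p\frac{n-2}{p-1}\Big\rfloor+\varepsilon .$$
*Consequently, by (2), $E(n)=n+\dfrac n{p(p-1)}+O(\log n)$.*

For the next term, put $a'=a+\lfloor a/p\rfloor$. Let $\rho(n)$ be the least real number $\rho\ge1$ such that
$$\nu(x+t)\le\rho+\sqrt{|t|}\qquad\text{for all }x\in\{a,a'\},\ t\in\mathbb Z,\ x+t\ne0.$$

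**Theorem 2.** *For every prime $p$, both $E(n)$ and $e(n-1,n)$ equal*
$$n-1+\nu(a!)+\nu\binom{(p+1)a}{a}+O(\rho(n)).$$
*Moreover, $\#\{n\le X:\rho(n)>R\}=O(Xp^{-R})$ uniformly for $X,R\ge1$. In particular, the error is bounded on average.*

By Kummer's theorem, the binomial term counts the carries in the base-$p$ addition $a+pa$. The theorem explains both inequalities in (2). The gap in the second is bounded on average. The gap in the first is usually logarithmic.

**Corollary 3.** *On a set of integers $n$ of density one,*
$$E(n)=D(n)+(\tfrac12+o(1))\log_pn .$$
*For these $n$, the Davis–Sun lower bound $D(n)$ for the actual homotopy $p$-exponent of $SU(n)$ therefore improves by $(\frac12+o(1))\log_pn$.*

Now let $p$ be odd, and write $n-2+a=pH+\beta$ with $0\le\beta\le q$. Call $n>p^2$ *admissible* if $b\ge1$, $\nu(\ell)\le1$, and

- **(A1)** $\nu\big(a(a-1)\cdots(a-t)\big)\le(p-2)t+b-1$ for $0\le t<a$;
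- **(A2)** $\nu\big((a+2)(a+3)\cdots(a+1+t)\big)\le(p-2)t$ for $t\ge1$;
- **(A3)** $\nu(H-t)\le qt+\beta-\nu(\ell)$ for $0\le t<H$.

**Theorem 4.** *Let $p$ be odd.*

*(a) For admissible $n$,*
$$E(n)=e(n-1,n)=n-1+\nu(\ell!)+\nu\binom{pa+\ell-1}{\ell-1}.$$

*(b) The admissible integers have positive lower density. This density is at least $1-1/p-O(p^{-2})$, with an absolute implied constant.*

*(c) Let $K\ge3$. Then $E(p^K)=p^K+\frac{p^{K-1}-1}{p-1}$, which is the upper bound of Theorem 1. For $n=(p^K+1)/2$ we have $E(n)=D(n)$.*

For $p=3$, the integers $21,27,33,35,39,41$ are admissible. The formula gives $22,31,37,39,43,45$, in agreement with the computed values in [DS, Table 1].

All our lower bounds are obtained at $k=n-1$. So, for odd $p$ and $n=2m$, our bounds and formulas also hold for the $v_1$-periodic exponents of $Sp(m)$ and $Spin(2m+1)$. Indeed, these two spaces are $p$-locally equivalent factors of $SU(2m)$, with the same $v_1^{-1}\pi_{2k}$ as $SU(2m)$ for odd $k$ (see [DT, §1]).

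We do not obtain an exact formula for every $n$. Nor do we prove Davis's conjecture [DS, §2] that $E(n)$ is the actual homotopy exponent for odd $p$.

### Method

The strategy has a parallel in the work of Zhao, Hong and Zhao [ZHZ] on Lengyel's conjecture. They compare Stirling numbers whose first arguments are $p$-adically close, and use digit-sum estimates to isolate one dominant term of an expansion.

Here we compare an arbitrary $k$ with the nearest exponent $i\in[1,n-1]$. In place of their Bell polynomial congruence we use the operator $P(x)\mapsto P(rx)-r^kP(x)$, which is the familiar $\psi^r-r^k$ of $K$-theory. This reduces the problem to Stirling numbers $S(i,j)$ with $j$ near $n/p$. A second dominant-term argument evaluates those. That step uses Lagrange inversion and is related to Adelberg's analysis by higher-order Bernoulli numbers [A].

## 2. Preliminaries

Let $\sigma$ be the base-$p$ digit sum. Legendre's formula is $\nu(m!)=(m-\sigma(m))/q$, so $\nu(m!)\le(m-1)/q$ for $m\ge1$. For integers $x\ge0$ put
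$$g(x)=\nu((px)!)=x+\nu(x!).$$
Then $g$ is strictly increasing, $\nu(m!)=g(\lfloor m/p\rfloor)$, and $g(pw)=pw+g(w)$. With $(x)_w=x(x-1)\cdots(x-w+1)$, we have
$$g(x)-g(x-w)=w+\nu((x)_w)=g(w)+\nu\binom xw\qquad(0\le w\le x).\tag{3}$$

Let $\Pi$ be a product of $w\ge1$ consecutive positive integers, and let $\mu$ be the largest valuation of a factor. Then
$$\nu(w!)\le\nu(\Pi)\le\nu((w-1)!)+\mu.\tag{4}$$
For the upper bound, choose a factor $x_0$ of valuation $\mu$. Every other factor $x$ has $\nu(x)\le\nu(x-x_0)$, and the product of these differences divides $(w-1)!$.

The coefficient of $t^d$ in $(\exp t-1)/t$ has valuation at least $-d/q$. The same then holds for all powers of this series. Since $j!S(m,j)=m!\,[t^m](\exp t-1)^j$, we obtain
$$\nu(j!S(m,j))\ge\nu(m!)-\frac{m-j}q\qquad(m\ge j).\tag{5}$$
This is the known digit-sum bound $\nu(S(m,j))\ge(\sigma(j)-\sigma(m))/q$; see [W, A].

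Finally, (1) and the recurrence $j!S(k+1,j)=j\big(j!S(k,j)+(j-1)!S(k,j-1)\big)$ give
$$e(k,j)\le e(k+1,j+1)\qquad(1\le j\le k).\tag{6}$$

## 3. Upper bounds

Assume $n\ge p+1$. Let $r$ be a positive primitive root modulo $p^2$, with $r=3$ if $p=2$. For $m\ne0$ put $\omega(m)=\nu(r^m-1)$. Then $\omega(m)=0$ if $q\nmid m$, and $\omega(m)\le1+\varepsilon+\nu(m)$ in all cases. Thus, for $0<|m|\le n-2$,
$$\omega(m)\le\Lambda:=1+\varepsilon+\Big\lfloor\log_p\frac{n-2}q\Big\rfloor .$$

**Lemma 5.** *Let $Q\in\mathbb Q[x]$ have degree less than $n$ and take values in $\mathbb Z_{(p)}$ on the nonnegative integers. For $m<n$, its coefficient of $x^m$ has valuation at least $-B_m$, where*
$$B_m=\min\Big\{\nu((n-1)!),\quad m+\nu(a!),\quad \nu(m!)+\frac{n-1-m}q\Big\}.$$

*Proof.* By Newton interpolation it suffices to treat $Q=\binom xj$ with $j<n$. The first bound is then clear.

For the second, the product $py(py-1)\cdots(py-j+1)$ lies in $p^{\lfloor j/p\rfloor}\mathbb Z[y]$. Hence $a!\binom{py}j\in\mathbb Z_{(p)}[y]$.

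For the third, the coefficient in question is $[z^j]\,(\log(1+z))^m/m!$. The coefficient of $z^d$ in $\log(1+z)/z$ has valuation $-\nu(d+1)\ge-d/q$, and this bound passes to powers. ∎

**Proposition 6.** *Let $k$ and $d$ be integers with $\nu((n-1)!)+\Lambda<d\le e(k,n)$. Then there is an integer $i\in[1,n-1]$ such that*
$$d\le i+\nu(a!)+\Lambda\tag{7}$$
*and, for every $1\le j\le i$,*
$$d\le i+e(i,j)+L(i,j).\tag{8}$$
*Here $L(i,j)$ is the maximum of $0$ and the numbers*
$$\omega(m-i)-m+\Big\lfloor\frac{n-1-j}q\Big\rfloor\qquad(j\le m<n,\ m\ne i).$$

*Proof.* On the nonnegative integers let $f(x)=x^k$ if $p\nmid x$, and $f(x)=0$ otherwise. Its Newton expansion is $\sum_jA(k,j)\binom xj$. Since $d\le e(k,n)$, the polynomial
$$P(x)=\sum_{j<n}A(k,j)\binom xj=\sum_{m=1}^{n-1}c_mx^m$$
satisfies $P(x)\equiv f(x)\pmod{p^d}$ for all integers $x\ge0$. Since $f(rx)=r^kf(x)$, Lemma 5 applies to
$$p^{-d}\big(P(rx)-r^kP(x)\big)=p^{-d}\sum_m c_m(r^m-r^k)x^m .$$

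Choose $i\in[1,n-1]$ to maximize $\nu(r^i-r^k)$, allowing the value $\infty$. For $m\ne i$ the ultrametric inequality gives $\nu(r^m-r^k)\le\nu(r^m-r^i)=\omega(m-i)$. Therefore
$$\nu(c_m)\ge d-\omega(m-i)-B_m\qquad(m\ne i).\tag{9}$$
We use the three entries of $B_m$ in turn.

By the first entry and the hypothesis on $d$, we have $\nu(c_m)>0$ for $m\ne i$. Since $P(1)\equiv1\pmod p$, the coefficient $c_i$ is a unit.

By the second entry, $\nu(c_mp^m)\ge d-\Lambda-\nu(a!)$ for $m\ne i$. Since $P(p)\equiv0\pmod{p^d}$, the same lower bound holds for $\nu(c_ip^i)=i$. This proves (7).

For (8), use (1) to choose $u\in[j,i]$ with $\nu(u!S(i,u))=e(i,j)$. The $u$-th finite difference of $y\mapsto P(py)$ at $0$ gives
$$\sum_{m=u}^{n-1}c_mp^m\,u!S(m,u)\equiv0\pmod{p^d}.$$
By (5), (9) and the third entry of $B_m$, a term with $m\ne i$ has valuation at least
$$d-\omega(m-i)+m-\frac{n-1-u}q .$$
Valuations are integers and $u\ge j$, so that term has valuation at least $d-L(i,j)$. The same must hold for the term $m=i$, whose valuation is $i+e(i,j)$. ∎

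**Proof of Theorem 1.** Let $d\le e(k,n)$ be an integer. Either $d\le\nu((n-1)!)+\Lambda=a+\nu(a!)+\Lambda$, or (7) holds. In both cases $d\le n-1+\nu(a!)+\Lambda$. The asymptotic formula follows from (2) and Legendre's formula. ∎

For the finer results we restate (8). For $s\ge0$, let $\eta(s)$ be the maximum of $0$ and the numbers
$$1+\varepsilon-b+\nu(s-v)-qv\qquad(v\in\mathbb Z,\ v\ge0,\ v\ne s).$$

**Proposition 7.** *For all sufficiently large $n$, and for all $n>p^2$ when $p$ is odd,*
$$E(n)\le\max_{0\le s\le a}\big\{\ell+qs+e(\ell+qs,\ell)+\eta(s)\big\}.$$

*Proof.* In the stated range, $a\ge p$ and $\Lambda\le qa$. For odd $p$ the latter follows from $\Lambda\le2+\log_pa\le2a$.

The term $s=a$ is at least $n-1+\nu(a!)$. So we may assume $d:=E(n)>n-1+\nu(a!)$. Then $d>\nu((n-1)!)+qa$, and Proposition 6 applies.

By (7), $i>n-1-\Lambda\ge\ell$. Write $i=\ell+qs-c$ with $0\le c<q$, so that $0\le s\le a$. Take $j=\ell-c\ge1$. Then $\lfloor(n-1-j)/q\rfloor=a$.

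For $m=j+x$, the number occurring in $L(i,j)$ is $\omega(x-qs)+c-b-x$. This is at most $c$ if $q\nmid x$, and at most $c+\eta(s)$ if $x=qv$. So $L(i,j)\le c+\eta(s)$. Also $e(i,j)\le e(\ell+qs,\ell)$ by (6). Now apply (8). ∎

## 4. Stirling numbers and a lower bound

Let $\lambda(Z)=\sum_{d\ge0}Z^{p^d}/p^d$, and let $Z(t)$ be its compositional inverse. For $k,j\ge1$ put
$$T(k,j)=k!\,[t^k]Z(t)^j .$$
The Artin–Hasse series $\exp\lambda(Z)$ lies in $1+Z+Z^2\mathbb Z_{(p)}[[Z]]$. Hence $(\exp t-1)^j\in Z^j+Z^{j+1}\mathbb Z_{(p)}[[Z]]$, and so
$$j!S(k,j)\in T(k,j)+\sum_{j<m\le k}\mathbb Z_{(p)}\,T(k,m).\tag{10}$$
This relation is unitriangular, so
$$e(k,j)=\min_{m\ge j}\nu(T(k,m))\qquad(1\le j\le k).\tag{11}$$

Call an integer $h\ge0$ *good* if $\nu(h-t)<q(t+1)$ for $0\le t<h$. By (4), a good $h$ satisfies $\nu\binom hw<qw$ for $1\le w\le h$.

**Lemma 8.** *We have $T(k,j)=0$ unless $k=j+qs$ for an integer $s\ge0$. In that case put*
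$$h=s+\Big\lfloor\frac{j-1}p\Big\rfloor=\Big\lfloor\frac{k+s-1}p\Big\rfloor,\qquad M_w=g(h-w)-g(s-pw)-w\quad(0\le w\le s/p).$$
*Then $\nu(T(k,j))\ge\min_wM_w$. If $h$ is good, then*
$$\nu(T(k,j))=\nu(j)+g(h)-g(s).$$

*Proof.* With $Y=Z^q$ we have
$$\frac{\lambda(Z)}Z=1+\frac Yp\,G(Y^p),\qquad G(U)=\sum_{d\ge0}p^{-d}U^{(p^d-1)/q}.$$
The series $G$ has constant term $1$. The coefficient of $U^w$ in $G$, and hence in each power of $G$, has valuation at least $-w$.

Lagrange inversion gives
$$T(k,j)=j\,(k-1)!\,[Z^{k-j}]\big(\lambda(Z)/Z\big)^{-k}.$$
This proves the vanishing statement. For $k=j+qs$, the binomial theorem gives
$$T(k,j)=j\sum_{0\le w\le s/p}(-1)^{s-pw}\frac{(k+s-1-pw)!}{p^{s-pw}(s-pw)!}\,[U^w]G(U)^{s-pw}.$$
The $w$-th summand has valuation at least $M_w$, with equality for $w=0$.

By (3), $g(s)-g(s-pw)\ge g(pw)=pw+g(w)$. Applying (3) to $h$ as well gives
$$g(h-w)-g(s-pw)-w\ \ge\ g(h)-g(s)+qw-\nu\binom hw.\tag{12}$$
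This holds for any integers $h\ge w$ and $s\ge pw$. If $h$ is good, it shows that $w=0$ gives the unique summand of least valuation. ∎

Combining (6), (11) and Lemma 8, we obtain the following. If $j\ge\ell$ and $h=s+\lfloor(j-1)/p\rfloor$ is good, then
$$e(\ell+qs,\ell)\le\nu(j)+g(h)-g(s).\tag{13}$$

**Proposition 9.** *Put $C(j)=\max\{0,\ \nu((n-1+q)!)-g(j)\}$. Then*
$$e(n-1,n)\ge n-1+\min_{\substack{1\le j\le n-1\\ j\equiv n-1\ (\mathrm{mod}\ q)}}\big\{\nu(T(n-1,j))+C(j)\big\}.$$

*Proof.* Put $i=n-1$. For $k=i+qp^M$, equation (11) and the vanishing in Lemma 8 give $e(k,n)=e(k,i+q)$. Also $A(k,N)\equiv A(i,N)\pmod{p^{M+1}}$ for every $N$. Letting $M\to\infty$ gives $e(i,n)=e(i,i+q)$.

Let $N\ge i+q$. Since $S(i,N)=0$,
$$A(i,N)=-\sum_{p\mid x}(-1)^{N-x}\binom Nx x^i=-p^i\sum_{m=1}^i m!S(i,m)\,F(N,m),$$
where
$$F(N,m)=\sum_{p\mid x}(-1)^{N-x}\binom Nx\binom{x/p}m\in\mathbb Z .$$
Sun and Davis [SD, Theorem 1.2 with $\alpha=1$, $r=0$] proved that
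$$\nu(F(N,m))\ge\nu(N!)-m-\nu(m!).$$
Hence $\nu(F(N,m))\ge C(m)$. Now substitute (10) and use that $C$ is nonincreasing. ∎

## 5. Proofs of Theorem 2 and Corollary 3

We may assume that $n$ is large. Write $\rho=\rho(n)$ and
$$\Gamma=g(a')-g(a)=\nu\Big(\frac{((p+1)a)!}{(pa)!}\Big)=\nu(a!)+\nu\binom{(p+1)a}a .$$
By (3), (4), Legendre's formula and the definition of $\rho$,
$$g(x+t)-g(x)=\frac pq\,t+O\big(\rho+\sqrt{|t|}\big)\qquad(x\in\{a,a'\},\ x+t\ge0).\tag{14}$$

**Lower bound.** In Proposition 9 write $j=n-1-qs$ and $s=a+v$. Then $j=a+b-qv$, and in Lemma 8 we have $h=a'+v/p+O(1)$. By (14),
$$M_w=\Gamma-v+qw+O\big(\rho+\sqrt{|v|+w}\big)$$
and
$$C(j)\ge\max\{0,\,g(a)-g(j)\}=\max\{0,pv\}+O\big(\rho+\sqrt{|v|}\big).$$
Since $-v+\max\{0,pv\}\ge|v|$, we get
$$M_w+C(j)\ge\Gamma+|v|+w-O\big(\rho+\sqrt{|v|+w}\big)\ge\Gamma-O(\rho).$$
Hence $e(n-1,n)\ge n-1+\Gamma-O(\rho)$.

**Upper bound.** In Proposition 7 write $s=a-y$ with $0\le y\le a$. For $v\ge0$ and $v\neq s$ we have $\nu(s-v)\le\rho+\sqrt y+v$. So $\eta(s)=O(\rho+\sqrt y)$.

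Let $W$ be the least power of $p$ with $W\ge2(\rho+\sqrt y)+2$. Choose $z\in[2,W+1]$ such that $h=a'-y+z\equiv-1\pmod W$. We claim that $h$ is good. Let $0\le t<h$.

- If $t+1<W$, then $\nu(h-t)=\nu(t+1)\le t$.
- If $t+1\ge W$, then $t+1\ge4$ and $|z-t|\le t+1$. Hence $\nu(h-t)\le\rho+\sqrt y+\sqrt{t+1}<t+1$.

This proves the claim. The integer $j=p(h-s)+1$ is prime to $p$, and $j>p(\lfloor a/p\rfloor+2)>\ell$. By (13) and (14),
$$e(\ell+qs,\ell)\le g(a'-y+z)-g(a-y)=\Gamma+O(\rho+\sqrt y).$$
Thus the $s$-th term in Proposition 7 is at most
$$n-1-qy+\Gamma+O(\rho+\sqrt y)\le n-1+\Gamma+O(\rho).$$
Since $e(n-1,n)\le E(n)$, both estimates in Theorem 2 follow.

**Distribution of $\rho$.** If $\rho(n)>R\ge1$, then some nonzero $x+t$ with $x\in\{a,a'\}$ has valuation greater than $R+\sqrt{|t|}$. For $n\le X$, both $a$ and $a'$ lie in $[0,X]$, and each takes any given value at most $p$ times. So the number of such $n\le X$ is at most
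$$\sum_{t\in\mathbb Z}4p\,(X+|t|)\,p^{-R-\sqrt{|t|}}=O(Xp^{-R}).$$
This proves Theorem 2. ∎

**Proof of Corollary 3.** We have $0\le\nu(\lfloor n/p\rfloor!)-\nu(a!)\le\nu(a+1)\le\rho+1$. Theorem 2 and Legendre's formula therefore give
$$E(n)-D(n)=\frac{2\sigma(a)-\sigma((p+1)a)}q+O(\rho(n)).$$
By the weak law of large numbers for digits, $\sigma(x)=(q/2+o(1))\log_px$ outside a set of density zero. For almost all $n$, both $a$ and $(p+1)a$ avoid that set. Also $\rho(n)=o(\log n)$ for almost all $n$. This proves the formula. The last assertion holds because the actual homotopy exponent is at least $E(n)-\varepsilon$. ∎

## 6. Proof of Theorem 4(a)

Let $p$ be odd and $n$ admissible. Since $pH+\beta=pa+\ell-1$, we have
$$\tau:=\nu(\ell)+g(H)-g(a)=\nu(\ell!)+\nu\binom{pa+\ell-1}{\ell-1}.$$
Also $p\mid\ell$ if and only if $\beta=q$. So $0\le\beta-\nu(\ell)\le q-1$, and (A3) shows that $H$ is good.

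### The inequality $E(n)\le n-1+\tau$

In Proposition 7 write $s=a-y$. Apply (13) with $j=\ell$ if $y=0$, and with $j=p(H-s)+1$ if $y\ge1$. The second choice is allowed because $\ell=p(H-a)+\beta+1\le p(H-s)$. In both cases $h=H$, so
$$e(\ell+qs,\ell)\le\tau+g(a)-g(a-y)=\tau+y+\nu((a)_y).$$
Since $\ell+qs=n-1-qy$, it suffices to prove
$$\nu((a)_y)+\eta(s)\le(p-2)y.\tag{15}$$

By (A1) and $b-1\le p-2$, we have $\nu((a)_y)\le(p-2)y$. For $0\le v<s$, condition (A1) with $t=y+v$ gives
$$\nu((a)_y)+\big(1-b+\nu(s-v)-qv\big)\le(p-2)(y+v)-qv\le(p-2)y.$$
For $v>s$ we have $1-b+\nu(s-v)-qv\le0$. This proves (15).

### The inequality $e(n-1,n)\ge n-1+\tau$

By Proposition 9 we must show that $\nu(T(n-1,j))+C(j)\ge\tau$ whenever $j=n-1-qs\ge1$ and $s\ge0$. In Lemma 8 we now have
$$h=H+\Big\lfloor\frac{\beta+s-a}p\Big\rfloor .$$

*Case 1: $s=a$.* Here $j=\ell$ and $h=H$, so $\nu(T(n-1,j))=\tau$.

*Case 2: $s=a+v$ with $v\ge1$.* Here $h\ge H+\nu(\ell)$. Since $s<p(a+1)$, every $w\le s/p$ satisfies $w\le a\le H$. Inequality (12) for the good integer $H$ gives
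$$M_w\ge\nu(\ell)+g(H-w)-g(s-pw)-w\ge\nu(\ell)+g(H)-g(s).$$
Next, $j=\ell-qv\le a-q(v-1)$. Together with (3) and (A2), this gives
$$g(a)-g(j)\ge q(v-1)\ge g(a+v)-g(a+1).$$
Since $b\ge1$, we have $\nu((n-1+q)!)=g(a+1)$. Hence
$$C(j)\ge g(a+1)-g(j)\ge g(s)-g(a).$$
So $M_w+C(j)\ge\tau$ for all $w$.

*Case 3: $s=a-v$ with $v\ge1$.* Fix $w$, and put $V=v+pw$ and $y=\lceil(V-\beta)/p\rceil$. Then $s-pw=a-V$, $h-w=H-y$ and $w\le y\le H$. By (3), $g(a)-g(a-V)\ge g(V)$. So $M_w\ge\tau$ will follow from
$$g(V)-w\ge g(H)-g(H-y)+\nu(\ell).\tag{16}$$

If $y=0$, then $w=0$, and (16) holds because $g(V)\ge1\ge\nu(\ell)$.

Let $y\ge1$. By (3), (4) and (A3), the right side of (16) is at most
$$g(y-1)+q(y-1)+\beta+1.$$
The definition of $y$ gives $V\ge p(y-1)+\beta+1$, so $\nu(V!)\ge g(y-1)$. It remains to check that
$$V-w\ge q(y-1)+\beta+1.$$
If $w\le y-1$, this follows from the lower bound for $V$. If $w=y$, it follows from $V-w=v+qy$ and $\beta\le q$. This proves (16), and with it part (a). ∎

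## 7. Proofs of Theorem 4(b) and (c)

We use two observations.

**(I)** *Suppose $b\ge1$ and $\nu(\ell)\le1$. If one of (A1)–(A3) fails at some $t\ge1$, then one of the integers*
$$a-j,\qquad a+2+j,\qquad H-j\qquad(0\le j\le t)\tag{17}$$
*is a positive multiple of $p^u$, where $u=\lceil(t+3)/2\rceil$.*

Indeed, each right side in (A1)–(A3) is at least $t$. By (4), a failure forces some factor to have valuation at least $t+1-\nu(t!)\ge(t+3)/2$.

**(II)** *Let $K\ge3$, and suppose that $p^K\mid n$ or $n=(p^K+1)/2$. Then $b\ge1$, $p\nmid\ell$, and (A1)–(A3) hold whenever $t+1<p^{K-2}$.*

In both cases $H\equiv-1\pmod{p^{K-2}}$, so the left side of (A3) is $\nu(t+1)\le t$.

If $p^K\mid n$, then $b=q$, $a\equiv-1\pmod{p^{K-1}}$ and $\ell\equiv-2\pmod p$. The left sides of (A1) and (A2) are $\nu((t+1)!)$ and $\nu(t!)$, both at most $t$.

If $n=(p^K+1)/2$, then $b=q/2$, $2a=p^{K-1}-1$ and $\ell\equiv-1\pmod p$. Both left sides equal $\nu(1\cdot3\cdots(2t+1))\le\nu((2t+1)!)\le t$.

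**Proof of (b).** For $n\le X$, each expression in (17) is at most $2X/p+t+2$ and takes any given value at most $p$ times. By (I), the integers $n$ with $b\ge1$, $\nu(\ell)\le1$ and a failure at some $t\ge t_0\ge1$ have upper density at most
$$\delta(t_0)=\sum_{t\ge t_0}6(t+1)p^{-(t+3)/2}.$$
We have $\delta(1)=O(p^{-2})$, with an absolute constant.

The condition $b=0$ has density $1/p$. Suppose $b\ge1$, and that either $\nu(\ell)\ge2$ or a condition fails at $t=0$. Then $p^2$ divides one of
$$\ell,\qquad a,\qquad n-2,\qquad H,\qquad n-2+a.$$
Each of these five events has upper density at most $2p^{-2}$. This gives the bound $1-1/p-O(p^{-2})$.

For positivity, choose $K\ge3$ so large that $\delta(p^{K-2}-1)<p^{-K}$. By (II), the admissible multiples of $p^K$ then have positive lower density. ∎

**Proof of (c).** Let $n=p^K$ or $n=(p^K+1)/2$. By (II), a condition can fail only at some $t\ge p^{K-2}-1$. For such $t$ we have $u\ge K$ and $t+1\le2u-2\le p^{u-1}$. Since $a<p^{K-1}$ and $H<p^{K-1}+p^{K-2}$, the integers (17) are at most
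$$p^{K-1}+t+1\le2p^{u-1}<p^u.$$
By (I), $n$ is admissible.

For $n=p^K$ we have $a=p^{K-1}-1$ and
$$\tau=\nu\big(n(n+1)\cdots(n+a-2)\big)=K+\nu((a-2)!)=K+\nu(a!).$$
So $E(n)=n+\nu(a!)+K-1=p^K+(p^{K-1}-1)/q$. This is the bound of Theorem 1, since $\lfloor\log_p((n-2)/q)\rfloor=K-1$.

For $n=(p^K+1)/2$, every digit of $a$ is $q/2$. The number $\ell-1$ has the same digits, except that its last digit is $q-1$. So the addition $pa+(\ell-1)$ has no carries. Also $\nu(\ell!)=\nu(a!)$ and $\lfloor n/p\rfloor=a$. Part (a) now gives $E(n)=D(n)$. ∎
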